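\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\vac}{|0\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\bg}{\mathfrak{b}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\U}{\mathrm{U}}
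\newcommand{\cdet}{\operatorname{cdet}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{\Large\bf A Koszul basis of the BRST complex\\ for centralizers in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Molev's theorems on the $\Wc$-algebra $\Wc^k(\ag)$
of the centralizer $\ag$ of a nilpotent element of $\gl_N$: the vanishing of
the BRST cohomology in nonzero degrees, free generation, and the determinant
formula for the generators. A triangular change of basis identifies the BRST
complex with the tensor product of $\Wc^k(\ag)$ and a Koszul complex, so that
its cohomology is found from Euler's identity.
\end{abstract}

\section{Introduction}

The quantum Drinfeld--Sokolov reduction of Feigin and Frenkel \cite{ff}
attaches to a simple Lie algebra $\g$ and a level $k\in\CC$ a vertex algebra
$\Wc^k(\g)$, the cohomology of a BRST complex. This cohomology is concentrated
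in degree zero and is freely generated; see \cite{bt}, \cite[Ch.~15]{fb}, and
\cite{dk}, \cite{kw} for general nilpotent elements. In type $A$, free
generators are given by the column-determinant of Arakawa and Molev \cite{am}.

Following the work of Arakawa and Premet \cite{ap} at the critical level,
Molev \cite{m} applied the reduction to the centralizer $\ag$ of an arbitrary
nilpotent element of $\gl_N$. He proved a structure theorem for the resulting
algebra $\Wc^k(\ag)$ and found its generators \cite[Thms~3.2 and~4.1]{m}.
His proof of the first theorem follows \cite[Sec.~15.2]{fb}. One splits the
complex into two factors, computes the cohomology of one of them, passes to the
spectral sequence of a bicomplex for the other, computes its first page, and
lifts the resulting classes to cocycles. The generalization by Choi, Molev and
Suh \cite{cms} also works with a subcomplex built from the same currents. The
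second theorem is proved in \cite{m} by a telescoping computation in an
auxiliary vertex algebra, regarded as a non-associative algebra.

Our aim is to prove both theorems, for all nilpotent elements and all levels, by
a more elementary route. We trade the standard generators of the complex for $N$
cocycles and a collection of pairs $a,\,da$, where $d$ is the differential.
The substitution is triangular, so monomials in the modes of the new generators
form a basis. If the modes of the pairs are symmetrized, then $d$ acts on this
basis exactly as the Koszul differential, whatever the commutation relations
between the new generators may be. Vanishing and free generation are then read
off together. No spectral sequence, K\"unneth formula or prior cohomology
computation is needed, and we obtain the complex itself up to isomorphism
(Corollary~\ref{cor:koszul}). The determinant is handled by applying $d$ to the
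linear recursion for its minors, which involves only products of operators.

Several ingredients are not new. The currents $\wh X$, the splitting in
Lemma~\ref{lem:basis}(i) and the grading which we call depth come from the
standard proof \cite{bt}, \cite{fb}, and Lemma~\ref{lem:d} is the analogue of
\cite[(2.6)]{kw}. Symmetrization is a known tool for the cohomology of
enveloping algebras of differential Lie algebras \cite[Appendix~B]{q},
\cite[Lemma~3.2]{kw}; the point here is to use it for spaces of operators which
are not closed under the bracket. Discarding pairs $a,\,da$ is a familiar device
in gauge theory \cite{bbh}. The recursion in Sec.~\ref{sec:gen} adapts the
induction of \cite{am} for the zero nilpotent element, and the final degree
count is that of \cite{m}. We assume only the Poincar\'e--Birkhoff--Witt (PBW)
theorem and the basic calculus of vertex algebras \cite{k}. The applications to
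the Miura map given in \cite{m} are not discussed.

\section{BRST complex for centralizers}
\label{sec:brst}

We first fix the definitions, which are those of \cite{m}. All brackets of
operators are supercommutators.

\subsection{Affine vertex algebra and ghosts}

Let $\la_1\leqslant\dots\leqslant\la_n$ be the sizes of the Jordan blocks of a
nilpotent element of $\gl_N$. Its centralizer $\ag$ has a basis of matrices
$E_{ij}^{(r)}$, with $1\leqslant i,j\leqslant n$ and
$\la_j-\min(\la_i,\la_j)\leqslant r<\la_j$, which multiply by the rule
\[
E_{ij}^{(r)}E_{hl}^{(s)}=\de_{jh}\,E_{il}^{(r+s)}.
\]
Throughout, a symbol with parameters out of range means zero. Put
$\mu_i=\sum_{h=1}^n\min(\la_h,\la_i)$. The invariant symmetric form of
\cite{ap} is given by
\[
\langle E_{ii}^{(0)},E_{jj}^{(0)}\rangle
=\frac{\de_{ij}\,\mu_i-\min(\la_i,\la_j)}{N},\qquad
\langle E_{ij}^{(0)},E_{ji}^{(0)}\rangle=\frac{\mu_i}{N}
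\quad(i\ne j,\ \la_i=\la_j),
\]
and is zero on the other pairs of basis vectors. Let $V^k(\ag)$ be the
universal affine vertex algebra at the level $k\in\CC$. Its generating modes
satisfy $[X[m],Y[p]]=[X,Y][m+p]+m\,\de_{m,-p}\,k\langle X,Y\rangle$.

Write $\ag=\n\oplus\bg$ and accordingly $X=X^++X^-$, where $\n$ and $\bg$ are
spanned by the $E_{ij}^{(r)}$ with $i<j$ and with $i\geqslant j$, respectively.
Denote the basis vectors of $\n$ by $X_\be$, and the coefficient of $X_\be$ in
$X\in\ag$ by $\xi_\be(X)$. Repeated Greek indices are summed. Let
$\chi\in\ag^*$ equal $1$ on the vectors $E_{i\,i+1}^{(\la_{i+1}-1)}$ and $0$ on
the other basis vectors.

The ghost vertex algebra $\Fc$ is generated by odd fields
$\psi_\be(z)=\sum_m\psi_\be[m]z^{-m-1}$ and
$\psi^*_\be(z)=\sum_m\psi^*_\be[m]z^{-m}$, whose only nonzero brackets are
$[\psi_\be[m],\psi^*_\ga[-m]]=\de_{\be\ga}$. The operators $\psi_\be[m]$ and
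$\psi^*_\be[m+1]$ with $m\geqslant0$ kill the vacuum. We set
$\psi_X=\xi_\be(X)\psi_\be$, and write $\psi^{(r)*}_{ij}$ for $\psi^*_\be$ when
$X_\be=E_{ij}^{(r)}$.

Let $C=V^k(\ag)\ot\Fc$, with vacuum $\vac$ and translation operator $T$. The
field of $a\in C$ is $\sum_m a_{(m)}z^{-m-1}$. We abbreviate the vectors
$X[-1]\vac$, $\psi_X[-1]\vac$ and $\psi^*_\be[0]\vac$ to $X$, $\psi_X$ and
$\psi^*_\be$. There are three gradings on $C$, defined for $X=E_{ij}^{(r)}$ by
\[
\begin{array}{l|ccc}
 & X[m] & \psi_X[m] & \psi^{(r)*}_{ij}[m]\\ \hline
\text{ghost number} & 0 & -1 & 1\\
\text{depth} & i-j & i-j & j-i\\
\text{energy} & -m & -m & -m
\end{array}
\]
The \emph{conformal degree} is the sum of depth and energy. If $a$ has depth $p$
and energy $s$, then $a_{(m)}$ raises depth by $p$ and energy by $s-m-1$.

\subsection{Currents and the differential}

For $X\in\ag$ introduce the current
\[
\wh X=X+\psi_{[X,X_\be]}[-1]\,\psi^*_\be\in C
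\]
with modes $\wh X[m]=\wh X_{(m)}$, and let $e_{ij}^{(r)}$ be the current of
$E_{ij}^{(r)}$. Put
\[
\ka(X,Y)=k\langle X,Y\rangle+\xi_\be\big([X,[Y,X_\be]]\big).
\]
The ghost part of $\wh X$ is the free fermion current of the operator
$Z\mapsto[X,Z]^+$ on $\n$. For $X\in\bg$ these operators form the representation
$\ag/\bg$ of $\bg$. Thus Wick's theorem gives
\begin{align}
\big[\wh X[m],\psi^*_\be[p]\big]&=-\xi_\be([X,X_\ga])\,\psi^*_\ga[m+p],
&&X\in\ag,\label{jpsi}\\
\big[\wh X[m],\wh Y[p]\big]&=\wh{[X,Y]}[m+p]+m\,\de_{m,-p}\,\ka(X,Y),
&&X,Y\in\bg.\label{jj}
\end{align}

The BRST differential $d$ is the residue of the field
\[
\big(X_\be(z)+\chi(X_\be)\big)\psi^*_\be(z)
-\tfrac12\,\psi^*_\be(z)\,\psi^*_\ga(z)\,\psi_{[X_\be,X_\ga]}(z).
\]
It raises the ghost number by one and preserves the conformal degree. Being the
residue of a field, it kills $\vac$, commutes with $T$ and satisfies
$[d,a_{(m)}]=(da)_{(m)}$. Directly from the definition,
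\begin{equation}\label{dgen}
\begin{gathered}
dX=[X_\be,X][-1]\,\psi^*_\be+k\langle X_\be,X\rangle\,T\psi^*_\be,\qquad
d\psi_X=\wh{X^+}+\chi(X)\vac,\\
d\psi^*_\de=-\tfrac12\,\xi_\de([X_\be,X_\ga])\,\psi^*_\be[0]\,\psi^*_\ga.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:d}
For every $X\in\ag$,
\begin{equation}\label{dj}
d\wh X=\Big(\wh{[X_\be,X]^-}[-1]+\chi([X,X_\be])+\ka(X_\be,X)\,T\Big)\psi^*_\be.
\end{equation}
Moreover, $d^2=0$.
\end{lem}

\begin{proof}
Put $Z_\be=[X_\be,X]$, so that $\wh X=X-\psi_{Z_\be}[-1]\psi^*_\be$. By
\eqref{dgen} and the Jacobi identity
$[[X_\be,X_\ga],X]=[Z_\be,X_\ga]-[Z_\ga,X_\be]$,
\[
d\wh X=\Big(Z_\be[-1]-\wh{Z_\be^+}[-1]-\chi(Z_\be)
+k\langle X_\be,X\rangle T\Big)\psi^*_\be
+\psi_{[Z_\be,X_\ga]}[-1]\,\psi^*_\ga[0]\,\psi^*_\be.
\]
On the other hand, expanding the normally ordered product in $\wh{Z_\be}$ gives
\[
\wh{Z_\be}[-1]\,\psi^*_\be=Z_\be[-1]\,\psi^*_\be
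+\psi_{[Z_\be,X_\ga]}[-1]\,\psi^*_\ga[0]\,\psi^*_\be
-\xi_\be([Z_\be,X_\ga])\,T\psi^*_\ga.
\]
Subtracting, and using $[Z_\be,X_\ga]=[X_\ga,[X,X_\be]]$, we get \eqref{dj}.

For $X\in\n$ all three terms of \eqref{dj} vanish, so $d^2\psi_X=0$. On the
subalgebra generated by $\ag$ and the $\psi^*_\be$, the operator $d$ is the
Chevalley--Eilenberg differential of $\n[t]$ with coefficients in $V^k(\ag)$.
Hence the derivation $d^2$ kills all generators of $C$.
\end{proof}

The $\Wc$-algebra of $\ag$ is the vertex algebra $\Wc^k(\ag)=H^0(C)$, the
cohomology in ghost number zero, graded by conformal degree.

\section{Structure of $\Wc^k(\ag)$}
\label{sec:str}

Even elements $w_1,\dots,w_N$ \emph{strongly and freely generate} a vertex
algebra if the ordered monomials in the modes $(w_s)_{(m)}$ with $m<0$, applied
to the vacuum, form a basis. Below, any fixed total order on these modes may be
used.

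\begin{thm}\label{thm:str}
For every $k\in\CC$ we have $H^i(C)=0$ for $i\ne0$, and $\Wc^k(\ag)$ is strongly
and freely generated by $N$ elements, of which $\la_{n-l+1}$ have conformal
degree $l$ for each $l=1,\dots,n$. In particular, its Hilbert--Poincar\'e series
is
\[
\prod_{l=1}^n\ \prod_{s\geqslant0}\,(1-q^{\,l+s})^{-\la_{n-l+1}}.
\]
\end{thm}

Let $\Psi$ and $\Psi^*$ be the spans of the vectors $\psi_\be$ and $\psi^*_\be$.
Let $J$ be the span of the $e_{ij}^{(r)}$ with $j\leqslant i$, and $J'$ the span
of those with $j\leqslant i<n$. By \eqref{jpsi} and \eqref{jj}, the negative
modes $a_{(m)}$ of the vectors $a\in J\oplus\Psi^*$ span a Lie superalgebra
$\lf$, and $B=\U(\lf)\vac$ is the vertex subalgebra generated by
$J\oplus\Psi^*$. It is $d$-stable by \eqref{dgen} and \eqref{dj}, and all depths
in $B$ are nonnegative. We call the homogeneous component of greatest depth of a
nonzero vector its \emph{leading term}.

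We now choose the new generators. Formula \eqref{dj} shows that for
$j\leqslant i$,
\begin{equation}\label{lead}
d\,e_{ij}^{(r)}=\psi_{j\;i+1}^{(\la_{i+1}-1-r)*}-\psi_{j-1\;i}^{(\la_j-1-r)*}
+\text{terms of depth }i-j.
\end{equation}
As $e_{ij}^{(r)}$ runs over the basis of $J'$, the first ghost on the right runs
exactly once over the basis of $\Psi^*$, while the second has a smaller first
subscript. Therefore \emph{the leading terms of these vectors $d\,e_{ij}^{(r)}$
form a basis of $\Psi^*$}. In particular, $d$ is injective on $J'$. It is also
injective on $\Psi$, by \eqref{dgen}. The pairs $a,\,da$ will be taken from
\[
K_+=\Psi\oplus d\Psi\qquad\text{and}\qquad K_0=J'\oplus dJ'.
\]

Next, let $w\in B$ have ghost number $0$ and conformal degree $l>0$. All its
components have positive energy. The component of energy $1$ lies in $J$; we
call it the \emph{linear part} of $w$. If nonzero, it is the leading term of
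$w$. A family $w_1,\dots,w_N$ of such vectors is \emph{admissible} if their
linear parts form a basis of $J/J'$. The vectors $e_{nj}^{(r)}$ with
$1\leqslant j\leqslant n$ and $0\leqslant r<\la_j$ are an example. Since $J/J'$
is graded, every admissible family has $\la_{n-l+1}$ members of degree $l$.
Given such a family, let $\Mc$ be the vector space whose basis consists of the
formal ordered monomials in the $(w_s)_{(m)}$ with $m<0$.

For a subspace $K\subset C$ graded by parity, let $\Sc(K)$ be the free
supercommutative algebra on $K\ot t^{-1}\CC[t^{-1}]$. Define a linear map
$\si:\Sc(K)\to\End C$ by sending a product of elements $a\,t^m$ to the average,
with the usual signs, of the products of the corresponding modes $a_{(m)}$ in
all orders. If $dK\subset K$, then $d$ extends to an odd derivation of $\Sc(K)$,
and the Leibniz rule gives
\begin{equation}\label{chain}
[d,\si(f)]=\si(df).
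\end{equation}

\begin{lem}\label{lem:basis}
For any admissible family, the following maps are bijective:
\begin{enumerate}
\item[\rm(i)] $\Sc(K_+)\ot B\to C$, \quad $f\ot v\mapsto\si(f)\,v$;
\item[\rm(ii)] $\Sc(K_0)\ot\Mc\to B$, \quad $g\ot M\mapsto\si(g)\,M\vac$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Filter $C$ by the number of factors $X[m]$. By the PBW theorem, the
associated graded space is the free supercommutative algebra on the symbols
$E_{ij}^{(r)}[m]$, $\psi_\be[m]$ and $\psi^*_\be[m+1]$ with $m<0$. The negative
modes of $\wh X$ for $X\in\bg$, and of $d\psi_X$ for $X\in\n$, differ from
$X[m]$ by operators on $\Fc$. So they induce multiplication by $X[m]$ on the
graded space. Hence the map
\[
\Sc(K_+)\ot\Sc(J\oplus\Psi^*)\to C,\qquad f\ot g\mapsto\si(f)\,\si(g)\vac,
\]
with the source filtered by the number of even factors, induces an isomorphism
of graded spaces and is bijective. As symmetrized monomials form a basis of
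$\U(\lf)$, this proves (i), and also shows that $\U(\lf)\to B$ is bijective.

(ii) Take the basis of $K_0$ formed by the $e_{ij}^{(r)}\in J'$ and their
differentials. The leading terms of these vectors and of the $w_s$ together form
a basis of $J\oplus\Psi^*$. Replace each of the vectors by its leading term in
the monomials $\si(g)M\vac$. The new monomials are homogeneous in depth, and
they form a basis of $B\cong\U(\lf)$ by the PBW theorem, because reordering the
factors changes a product only by a sign and by shorter products. Each original
monomial differs from the new one by an element of $B$ of smaller depth. Depth
is bounded below on $B$, so the original monomials also form a basis.
\end{proof}

The algebras $\Sc(K_0)$ and $\Sc(K_+)\ot\Sc(K_0)$ are Koszul complexes: they are
freely generated by pairs $y,\,dy$. Let $\eta$ be the odd derivation defined on
these pairs by $\eta(y)=0$ and $\eta(dy)=y$. Then we have Euler's identity
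\begin{equation}\label{euler}
(d\eta+\eta d)f=p\,f\qquad\text{for $f$ of polynomial degree $p$},
\end{equation}
since both sides define derivations which agree on the generators. Thus every
cocycle without constant term is a coboundary.

\begin{cor}\label{cor:koszul}
Suppose that an admissible family consists of cocycles, and give $\Mc$ the zero
differential. Then
\[
\Sc(K_+)\ot\Sc(K_0)\ot\Mc\to C,\qquad
f\ot g\ot M\mapsto\si(f)\,\si(g)\,M\vac,
\]
is an isomorphism of complexes. Consequently $H^i(C)=0$ for $i\ne0$, and the
classes of the family strongly and freely generate $\Wc^k(\ag)$.
\end{cor}

\begin{proof}
The map is bijective by Lemma~\ref{lem:basis}. It commutes with $d$ by
\eqref{chain}, as $[d,M]=0$. By \eqref{euler}, the cohomology of the source is
$1\ot1\ot\Mc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:str}]
It remains to find an admissible family of cocycles. An explicit one is given in
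Sec.~\ref{sec:gen}, but existence also follows from Lemma~\ref{lem:basis} by
induction. Start with the family $e_{nj}^{(r)}$, and suppose that the members of
degree less than $l$ have been made cocycles. Let $B'\subset B$ be the span of
the basis monomials $\si(g)M\vac$ in which $M$ involves only those members. By
\eqref{chain} and \eqref{euler}, $B'$ is a subcomplex with $H^1(B')=0$.

Let $w$ be a member of degree $l$. Every basis monomial occurring in $dw$ has
conformal degree $l$ and contains a mode of a vector from $dJ'$. This mode has
positive degree, which leaves no room for a member of degree $\geqslant l$. Hence
$dw\in B'$, and so $dw=dc$ for some $c\in B'$ of ghost number $0$ and degree
$l$. Each factor of a basis monomial in $c$ raises energy by at least one, so
the linear part of $c$ comes from monomials $a_{(-1)}\vac=a$ with one factor.
Such an $a$ has degree $l$, and therefore lies in $J'$. Thus we may replace $w$
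by the cocycle $w-c$ without losing admissibility. This completes the induction.
\end{proof}

\section{Determinant formula for the generators}
\label{sec:gen}

Let $x$ and $u$ be commuting variables, and put $\al_j=(k+N)\mu_j/N-\la_j$.
Note that $\al_j$ depends on $j$ only through $\la_j$. Define an $n\times n$
matrix $\Ec$ over $(\End C)[x,u]$ by
\[
\Ec_{ij}=\de_{ij}(x+\al_jT)+\sum_{r=0}^{\la_j-1}e_{ij}^{(r)}[-1]\,u^r
\quad(i\geqslant j),\qquad
\Ec_{j-1\;j}=-u^{\la_j-1},
\]
with zeros elsewhere. Its column-determinant
$\cdet\Ec=\sum_\pi\operatorname{sgn}\pi\cdot\Ec_{\pi(1)1}\cdots\Ec_{\pi(n)n}$
has an expansion
\[
\cdet\Ec=x^n+\sum_{l=1}^n\sum_{r}w_l^{(r)}\,x^{n-l}u^r.
\]

\begin{thm}\label{thm:gen}
The vectors $w_l^{(r)}\vac$ with $1\leqslant l\leqslant n$ and
\begin{equation}\label{range}
\la_{n-l+2}+\dots+\la_n<r+l\leqslant\la_{n-l+1}+\dots+\la_n
\end{equation}
are cocycles, and their classes strongly and freely generate $\Wc^k(\ag)$.
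\end{thm}

The reason is that $d$ acts on $\Ec$ as an infinitesimal conjugation, up to
negative powers of $u$. For $h<i$ put
$\phi_{hi}=\sum_a\psi_{hi}^{(a)*}[0]\,u^{-a}$, and set
\[
G_{ij}=\sum_{h<i}\Ec_{hj}\,\phi_{hi}-\sum_{h>j}\phi_{jh}\,\Ec_{ih}.
\]
Observe that $G_{ij}=0$ for $i<j$. Let $B_i$ be the span of the vectors obtained
from $\vac$ by applying modes $e_{pq}^{(s)}[m]$ with $p\geqslant q>i$ and $m<0$.
This space is $T$-stable.

\begin{lem}\label{lem:conj}
For $i\geqslant j$ there is an element $\Rc_{ij}\in u^{-1}(\End C)[u^{-1}]$,
independent of $x$, such that $[d,\Ec_{ij}]=G_{ij}+\Rc_{ij}$ on $B_i$.
\end{lem}

\begin{proof}
Let $X=E_{ij}^{(r)}$. We compute $[d,\wh X[-1]]=(d\wh X)_{(-1)}$ from
\eqref{dj}. The form $\ka$ vanishes on a pair of basis vectors unless their
superscripts are zero and their weights under the $E_{hh}^{(0)}$ are opposite.

If $Z=[X_\be,X]^-$ is nonzero, then all subscripts of $X_\be$ and $Z$ lie
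between $j$ and $i$. Let $Y=E_{pq}^{(s)}$ with $p\geqslant q>i$. The modes of
$\wh Y$ commute with those of $\psi^*_\be$ by \eqref{jpsi}. They commute with
those of $\wh Z$ by \eqref{jj}, since $[Z,Y]=0$ and $\ka(Z,Y)=0$. Indeed, the
only case in which $\ka(Z,Y)$ could be nonzero is $Y=E_{pp}^{(0)}$ and
$Z=E_{jj}^{(0)}-E_{ii}^{(0)}$ with $\la_i=\la_j$; and here the two terms cancel,
because $\ka(E_{hh}^{(0)},E_{pp}^{(0)})=-(k+N)\la_h/N$ for $h<p$. So the
nonnegative modes of $\wh Z$ and of $\psi^*_\be$ kill $B_i$. The $(-1)$-mode of
their normally ordered product therefore acts on $B_i$ as
$\wh Z[-1]\,\psi^*_\be[0]$.

Next, $\ka(X_\be,X)$ vanishes unless $r=0$ and $X_\be=E_{ji}^{(0)}$, which
requires $j<i$ and $\la_j=\dots=\la_i$. In that case
$[X_\be,[X,Y]]=E_{jj}^{(0)}Y+YE_{ii}^{(0)}$ for $Y\in\n$, whence
\[
\ka(X_\be,X)=k\mu_j/N+(n-j)\la_j+\la_1+\dots+\la_{i-1}=\al_j+(i-j)\la_j.
\]
Finally, \eqref{jpsi} gives
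$[e_{ih}^{(a+r)}[-1],\psi_{jh}^{(a)*}[0]]=\de_{r0}\,\psi_{ji}^{(0)*}[-1]$ for
$j<h\leqslant i$. When the right side is nonzero, there are $(i-j)\la_j$ such
pairs $(h,a)$. Putting the factors in the second sum below in the order shown
thus cancels the term $(i-j)\la_j$, and on $B_i$ we obtain
\begin{align*}
\big[d,e_{ij}^{(r)}[-1]\big]
={}&\sum_{h=j}^{i-1}\sum_a e_{hj}^{(a+r)}[-1]\,\psi_{hi}^{(a)*}[0]
-\sum_{h=j+1}^{i}\sum_a\psi_{jh}^{(a)*}[0]\,e_{ih}^{(a+r)}[-1]\\
&+\psi_{j\;i+1}^{(\la_{i+1}-1-r)*}[0]-\psi_{j-1\;i}^{(\la_j-1-r)*}[0]
+\de_{r0}\,\al_j\,\psi_{ji}^{(0)*}[-1].
\end{align*}
For $r\geqslant\la_j$ every term is zero, so this holds for all $r\geqslant0$.
The right side is the coefficient of $u^r$ in $G_{ij}$. The two single ghosts
come from the superdiagonal entries of $\Ec$. The last term, present for $j<i$,
comes from $(x+\al_jT)\phi_{ji}-\phi_{ji}(x+\al_iT)$, because $\al_i=\al_j$
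whenever $\psi_{ji}^{(0)*}\ne0$. The variable $x$ cancels in this expression and
occurs nowhere else. So we may take for $-\Rc_{ij}$ the part of $G_{ij}$ with
negative powers of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Add a zeroth row to $\Ec$, with the single nonzero entry
$\Ec_{01}=-u^{\la_1-1}$, and put $\phi_{0i}=0$. Define $y_n,\dots,y_0$ by
\begin{equation}\label{recy}
y_n=\vac,\qquad y_{j-1}=u^{1-\la_j}\sum_{i\geqslant j}\Ec_{ij}\,y_i;
\end{equation}
equivalently, $\sum_{i=0}^n\Ec_{ij}\,y_i=0$ for $j=1,\dots,n$. The coefficients
of $y_i$ lie in $B_i$. Up to powers of $u$, \eqref{recy} is the expansion of the
lower right minors of $\Ec$ along their first columns, so that
$u^{N-n}y_0=\cdet\Ec\,\vac$.

Apply $d$ to $\sum_i\Ec_{ij}\,y_i=0$ and use Lemma~\ref{lem:conj}. Setting
$z_h=dy_h+\sum_{i>h}\phi_{hi}\,y_i$, we get
\[
\sum_h\Ec_{hj}\,z_h-\sum_{h>j}\phi_{jh}\sum_i\Ec_{ih}\,y_i
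+\sum_{i\geqslant j}\Rc_{ij}\,y_i=0.
\]
The middle term is zero. Hence
\[
z_n=0,\qquad
z_{j-1}=u^{1-\la_j}\sum_{i\geqslant j}\big(\Ec_{ij}\,z_i+\Rc_{ij}\,y_i\big),
\qquad z_0=dy_0.
\]
Iterating this and \eqref{recy} shows that $d\,(\cdet\Ec\,\vac)$ is a sum of
terms of $\cdet\Ec\,\vac$, in each of which exactly one factor $\Ec_{ij}$ has
been replaced by $\Rc_{ij}$. Consider the coefficient of $x^{n-l}$ in such a
term. There $n-l$ columns contribute $x$, one column contributes a negative
power of $u$, and each of the other $l-1$ columns $h$ contributes at most
$u^{\la_h-1}$. The total degree in $u$ is at most
$\la_{n-l+2}+\dots+\la_n-l$. Thus $d\,w_l^{(r)}\vac=0$ in the range
\eqref{range}.

If $x$ is given conformal degree $1$, then $\Ec_{ij}$ has degree $i-j+1$. So
$w_l^{(r)}\vac\in B$ has degree $l$. Its linear part is the coefficient of $u^r$
in
\[
\sum_{j=1}^{n-l+1}\ \sum_{s=0}^{\la_j-1}
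u^{\,s+\la_{j+1}+\dots+\la_{j+l-1}-l+1}\,e^{(s)}_{j+l-1\;j}.
\]
Modulo $J'$ only $j=n-l+1$ remains, and as $r$ runs over \eqref{range} we get
each $e^{(s)}_{n\;n-l+1}$ exactly once. The family is therefore admissible, and
Corollary~\ref{cor:koszul} completes the proof.
\end{proof}

\end{document}
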